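# A short proof that $L^2(\mathbb R)$ has a Schauder frame of uniformly discrete translates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lev and Tselishchev proved that $L^2(\mathbb R)$ has a Schauder frame formed by the translates of one function along an increasing, uniformly discrete sequence. We give a short self-contained proof. It reduces the theorem to approximating a single function, the constant $1$, on the circle. It needs no completeness theorem for discrete translates and no inductive construction of the generator.

## 1. Introduction

We prove the following theorem of Lev and Tselishchev [LT1, Theorem 1.1], which answered a question from [OSSZ, Problem 4.4].

**Theorem.** *There exist real numbers $\lambda_1<\lambda_2<\cdots$ with $\lambda_{n+1}-\lambda_n\ge1$, and functions $g$ and $g_n^*$ in $L^2(\mathbb R)$, such that every $f\in L^2(\mathbb R)$ has the expansion*
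$$
f(x)=\sum_{n=1}^\infty\langle f,g_n^*\rangle\,g(x-\lambda_n),
$$
*convergent in the $L^2(\mathbb R)$ norm.*

### Previous results

Olevskii [Ol] constructed complete systems of uniformly discrete translates in $L^2(\mathbb R)$. Nitzan and Olevskii [NO] obtained such systems with $\ell^q$ bounds, $q>2$, on the approximating coefficients. Freeman, Powell and Taylor [FPT, §4] constructed Schauder frames of translates in which each translate is repeated many times.

The proof of the Theorem in [LT1] has three main components.

- **(A)** Olevskii's completeness theorem for almost integer frequencies, quoted from [Ol].
- **(B)** A lemma on analytic polynomials with small coefficients and controlled partial sums, whose proof is referred to Kozma and Olevskii [KO, Lemma 4.1].
- **(C)** An induction that alternately approximates a basis vector and changes the generator. All the approximations are then estimated again for the limiting generator.

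There are two later constructions. The paper [LT2] treats $L^p(\mathbb R)$ for $p>(1+\sqrt5)/2$. It also uses a completeness theorem and an induction of type (C), and its translates have both signs and are ordered by modulus.

Freeman, Liehr and Taylor [FLT] recently constructed a Schauder *basis* of translates in $L^p(\mathbb R)$, $2\le p<\infty$. Their expansions are unique, which we do not claim for ours, although their statement does not assert that the parameters increase. They describe their construction for $p=2$ as related to the approach of [Ol, LT1], with additional estimates that control the coordinate projections throughout.

### What is new

Our contribution is a simpler proof. We show that it is enough for $g$ to have two properties:

1. $\widehat g\neq0$ almost everywhere.
2. The function $g$ itself is a limit of linear combinations of its integer translates that lie arbitrarily far to the right and have uniformly bounded partial sums.

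By the first property, any function can be approximated using *arbitrary real* translates of $g$. Repeating the terms keeps the partial sums bounded. By the second property, each occurrence of a translate can then be replaced by its own distant group of translates. This last step removes the repetitions, separates the parameters and puts them in increasing order.

Components (A) and (C) therefore disappear: the generator is fixed once, before any basis vector is considered. The small-coefficient condition in (B) becomes unnecessary, and the part of (B) that we still need is proved within Lemma 1.

Beyond basic measure theory, Hilbert space theory and Fourier analysis, we use only Runge's theorem [Ru, Theorem 13.7], in this special case: *on a proper closed arc of the unit circle, $1/z$ is a uniform limit of polynomials in $z$.* Remark 1 replaces even this by an explicit formula.

### Borrowed ideas

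The passage to weighted exponentials comes from [Ol]. The polynomials in Lemma 1 follow Menshov's "separation of spectra" as presented in [KO, §§2.3–2.4], and we claim no novelty for them. Multiplying each exponential by its own high-frequency approximation of $1$ appears, for integer or almost integer frequencies, in [KO, §3.2] and [NO, Lemma 4]. In [NO] the weight is also chosen after the polynomials. Repeating terms to control partial sums goes back to Pełczyński [Pe] and is used in [FPT]. The final perturbation of an orthonormal basis is as in [LT1].

## 2. The proof

Write $e(t)=e^{2\pi it}$. Let $\|\cdot\|$ be the norm of $L^2(\mathbb R)$, and let $\|\cdot\|_{\mathbb T}$ be the $L^2[0,1]$ norm of a $1$-periodic function.

A **block** is a finite sum $\sum_{n=1}^r c_ne(\lambda_nt)$ whose real frequencies satisfy $\lambda_{n+1}\ge\lambda_n+1$. Zero coefficients are allowed. Its **partial sums** are taken in this order.

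One block **follows** another if its first frequency exceeds the last frequency of the other by at least $1$. A finite sum of blocks, each following the previous one, is again a block.

### Step 1. Approximating the constant 1

**Lemma 1.** *There exist a measurable $1$-periodic function $\omega$, with $0<\omega\le1$ a.e., and blocks $P_1,P_2,\dots$ such that*

- (a) *the frequencies of $P_k$ are integers greater than $k$;*
- (b) *$\|\omega(P_k-1)\|_{\mathbb T}\to0$ as $k\to\infty$;*
- (c) *$\|\omega S\|_{\mathbb T}\le3$ for every partial sum $S$ of every $P_k$.*

*Proof.* Fix $k$ and put $\varepsilon=2^{-k}$. Approximate $1/z$ on an arc by a polynomial, multiply by $z$, and set $z=e(t)$. This gives a trigonometric polynomial $R$ with positive integer frequencies such that
$$
|R(t)-1|\le\varepsilon\qquad\text{for }\ \varepsilon/2\le t\le1-\varepsilon/2. \tag{1}
$$

Take an integer $N\ge\|R\|_\infty^2$. For $1\le j\le N$ let $\chi_j$ be the indicator function of $I_j=[\frac{j-1}N,\frac jN)$, extended with period $1$. Choose $1$-periodic trigonometric polynomials $q_j$ with $\|R\|_\infty\sum_j\|q_j-\chi_j\|_{\mathbb T}\le\varepsilon$. For positive multiples $\nu_1,\dots,\nu_N$ of $N$, set
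$$
f_j(t)=\chi_j(t)R(\nu_jt),\qquad p_j(t)=q_j(t)R(\nu_jt).
$$
For any choice of the $\nu_j$ we have
$$
\|f_j\|_{\mathbb T}\le1,\qquad \sum_{j=1}^N\|p_j-f_j\|_{\mathbb T}\le\varepsilon. \tag{2}
$$

The frequencies of $p_j$ are integers greater than $\nu_j-\deg q_j$. So we can choose $\nu_1,\dots,\nu_N$ in turn so that the frequencies of $p_1$ exceed $k$ and each $p_j$ follows $p_{j-1}$. Put
$$
P_k=p_1+\dots+p_N,\qquad F_k=f_1+\dots+f_N.
$$
Then (a) holds.

Each $I_j$ consists of whole periods of $R(\nu_jt)$. Hence, by (1), $|F_k-1|\le2^{-k}$ on $[0,1)$ outside a set of measure at most $2^{-k}$. By the Borel–Cantelli lemma, $F_k\to1$ a.e. Therefore the function
$$
\omega=\frac1{1+\sup_k|F_k|}
$$
is positive a.e. Since $\omega|F_k-1|\le1$, dominated convergence gives $\|\omega(F_k-1)\|_{\mathbb T}\to0$. By (2) we also have $\|P_k-F_k\|_{\mathbb T}\le2^{-k}$, and (b) follows.

A partial sum of $P_k$ has the form $S=p_1+\dots+p_{j-1}+s$, where $s$ is a partial sum of $p_j$. Parseval's identity gives $\|s\|_{\mathbb T}\le\|p_j\|_{\mathbb T}$. The $f_i$ are supported on disjoint sets, so $\omega|f_1+\dots+f_{j-1}|\le\omega|F_k|\le1$. Thus, by (2),
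$$
\|\omega S\|_{\mathbb T}\le\|\omega(f_1+\dots+f_{j-1})\|_{\mathbb T}+\|f_j\|_{\mathbb T}+\sum_{i\le j}\|p_i-f_i\|_{\mathbb T}\le3.\qquad\square
$$

We can now write down the Fourier transform of the generator:
$$
G(t)=\tfrac12e^{-t^2}\omega(t).
$$
Since $\sum_{n\in\mathbb Z}e^{-2(t+n)^2}\le2\sum_{n\ge0}e^{-2n^2}<4$, we have $\|Gh\|\le\|\omega h\|_{\mathbb T}$ for every measurable $1$-periodic $h$. So Lemma 1 gives
$$
G\ne0\ \text{a.e.},\qquad\|G\|\le1,\qquad\|GP_k-G\|\to0,\qquad\|GS\|\le3, \tag{3}
$$
where $S$ is any partial sum of any $P_k$. From here on we use only (3) and (a).

### Step 2. Approximating an arbitrary function

**Lemma 2.** *Let $\varphi\in L^2(\mathbb R)$ with $\|\varphi\|=1$, let $0<\delta<1$, and let $L\in\mathbb R$. There is a block $Q$, with all frequencies greater than $L$, such that $\|GQ-\varphi\|\le\delta$ and $\|GS\|\le7$ for every partial sum $S$ of $Q$.*

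*Proof.* The functions $G(t)e(\theta t)$, $\theta\in\mathbb R$, span a dense subspace of $L^2(\mathbb R)$. Indeed, if $h$ is orthogonal to all of them, then $\bar hG\in L^1(\mathbb R)$ has zero Fourier transform, so $h=0$ a.e. Choose a finite sum $A(t)=\sum_l a_le(\tau_lt)$, with real $\tau_l$, such that $\|GA-\varphi\|\le\delta/2$. In particular, $\|GA\|\le2$.

Take a positive integer $M\ge\sum_l|a_l|$. Write out the $M$ copies in $A=A/M+\dots+A/M$ term by term, one copy after another:
$$
A(t)=\sum_{i=1}^rb_ie(\theta_it),\qquad|b_i|\le1.
$$
The $\theta_i$ are allowed to repeat. Let $A_j$ be the sum of the first $j$ terms. It consists of $(m/M)A$ for some $0\le m\le M$, together with terms whose coefficients have moduli summing to at most $1$. Hence
$$
\|GA_j\|\le\|GA\|+\|G\|\le3\qquad(0\le j\le r). \tag{4}
$$

Now put
$$
Q(t)=\sum_{i=1}^rb_ie(\theta_it)P_{k_i}(t).
$$
By (a), the $i$-th summand is a block with frequencies greater than $\theta_i+k_i$. Using (3), choose $k_1,\dots,k_r$ in turn so large that $\theta_1+k_1\ge L$, each summand follows the previous one, and $\|GP_{k_i}-G\|\le\delta/(2r)$.

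Then $Q$ is a block with frequencies greater than $L$. The sum $B_j$ of its first $j$ summands satisfies
$$
\|GB_j-GA_j\|\le\delta/2\qquad(0\le j\le r). \tag{5}
$$
Taking $j=r$ gives $\|GQ-\varphi\|\le\delta$.

Finally, a partial sum of $Q$ has the form $S=B_{j-1}+b_je(\theta_jt)S'$, where $S'$ is a partial sum of $P_{k_j}$. By (4), (5) and (3), $\|GS\|\le3+\delta/2+3\le7$. $\square$

### Step 3. Proof of the Theorem

Let $\varphi_1,\varphi_2,\dots$ be an orthonormal basis of $L^2(\mathbb R)$. Use Lemma 2 to choose blocks $Q_1,Q_2,\dots$, each following the previous one, with $\|GQ_m-\varphi_m\|\le2^{-m-1}$. The operator
$$
Uh=h+\sum_{m=1}^\infty\langle h,\varphi_m\rangle\,(GQ_m-\varphi_m)
$$
satisfies $\|U-I\|\le\frac12$, so it is invertible. Also $U\varphi_m=GQ_m$. Expanding $U^{-1}h$ in the basis and applying $U$, we obtain for every $h\in L^2(\mathbb R)$
$$
h=\sum_{m=1}^\infty\alpha_m(h)\,GQ_m,\qquad\text{where }\ \alpha_m(h)=\langle U^{-1}h,\varphi_m\rangle\to0. \tag{6}
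$$

List the terms of $Q_1,Q_2,\dots$ consecutively as $c_ne(\lambda_nt)$, $n\ge1$. Then $\lambda_{n+1}\ge\lambda_n+1$. Let $Q_{m(n)}$ be the block containing the $n$-th term. We claim that
$$
h(t)=\sum_{n=1}^\infty c_n\,\alpha_{m(n)}(h)\,G(t)e(\lambda_nt)\qquad\text{in }L^2(\mathbb R). \tag{7}
$$
Indeed, a partial sum of (7) that ends in $Q_m$ differs from the $(m-1)$-st partial sum of (6) by $\alpha_m(h)GS$, where $S$ is a partial sum of $Q_m$. This difference has norm at most $7|\alpha_m(h)|$, which tends to $0$.

The Fourier transform $\widehat f(t)=\int f(x)e(xt)\,dx$ is unitary on $L^2(\mathbb R)$ and maps $f(x-\lambda)$ to $\widehat f(t)e(\lambda t)$. Define $g$ and $g_n^*$ by
$$
\widehat g=G,\qquad\widehat{g_n^*}=\overline{c_n}\,(U^{-1})^*\varphi_{m(n)}.
$$
Then $\langle f,g_n^*\rangle=c_n\alpha_{m(n)}(\widehat f\,)$. So (7) with $h=\widehat f$ is the Fourier transform of the required expansion. $\blacksquare$

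## 3. Remarks

These remarks are not needed for the Theorem. Remarks 2–4 show that the proof also gives several of the refinements in [LT1].

**1. Avoiding Runge's theorem.** If $|z|=1$ and $z\ne1$, then $\operatorname{Re}\frac z{1-z}=-\frac12$. Take $n$ with $e^{-n/2}<\varepsilon/2$. For $\rho>1$ close enough to $1$, the function
$$
1-\exp\frac{nz}{\rho-z}
$$
is within $\varepsilon/2$ of $1$ on the arc used in (1). It is holomorphic in $|z|<\rho$ and vanishes at $0$. A Taylor polynomial of high degree, evaluated at $z=e(t)$, therefore serves as $R$.

**2. Freedom in the generator.** Property (3), and hence the proof, holds for every measurable $G$ with $0<|G|\le\frac12e^{-t^2}\omega$ a.e. The choice $G(t)=\frac12e^{-t^2}\omega(t)\omega(-t)$ gives a real, even generator that extends to an entire function.

Given an a.e. positive $w_0\in L^1(\mathbb R)$, we may instead take $G=\min\{\sqrt{w_0},\frac12e^{-t^2}\omega\}$. Then (7) shows that the exponentials $e(\lambda_nt)$ give a Schauder frame in $L^2(w\,dt)$ with $w=G^2\le w_0$. This is [LT1, Theorem 3.1].

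**3. Almost integer translates.** Because $G$ has Gaussian decay, the Fourier transform of $\bar hG$ in Lemma 2 is entire. So the $\theta_i$ may be taken from any prescribed open interval. Take $|\theta_i|<1/(4m)$ when constructing $Q_m$, and take $L=1$ for $Q_1$. Then the $\lambda_n$ lie within $1/4$ of distinct positive integers, at distances tending to $0$. Inserting the unused positive integers, with zero coefficient functionals, gives a Schauder frame with $\lambda_n=n+o(1)$ and gaps at least $1/2$.

**4. Sparse translates.** In Lemma 1, replace $t$ by $kt$ in $f_j$, $p_j$, $F_k$ and $P_k$ before defining $\omega$. The map $t\mapsto kt \bmod 1$ preserves measure, so the estimates are unchanged, and the frequencies of $P_k$ are now at least $k$ apart. When constructing $Q_m$, take each $k_i\ge m$ and so large that its summand begins at least $m$ beyond all earlier frequencies. Then $\lambda_{n+1}-\lambda_n\to\infty$.
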